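\documentclass[12pt]{article}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{On an explicit proper minimal immersion of the unit disk in $\R^3$.\thanks{2020 Mathematics Subject Classification: Primary 53A10; Secondary 30B10.\newline
Key words and phrases: Proper minimal surfaces, gap series.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

For some time it was expected that properness would force a minimal surface in $\R^3$ with simple topology to be parabolic, meaning that every negative subharmonic function on it is constant.

There was good evidence for this. Complete minimal surfaces of finite total curvature are conformally punctured compact surfaces \cite{osserman}. Moreover, by a theorem of Collin, Kusner, Meeks and Rosenberg \cite{ckmr}, the part of a proper minimal surface lying in a closed half-space is parabolic as a surface with boundary. The expectation took the following form.

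\begin{conjecture}[Meeks, Sullivan; see \cite{morales}]
Every properly immersed minimal surface in $\R^3$ with finite genus and empty boundary is parabolic.
\end{conjecture}

Morales \cite{morales} disproved the conjecture by showing that the unit disk $\D$ admits a proper conformal minimal immersion in $\R^3$. In this note we prove his theorem by writing down such an immersion. We identify $\R^3$ with $\C\times\R$.

\begin{theorem}
For $z\in\D$, let
$$w(z)=\sum_{j=0}^\infty 10^{12j}\,z^{2^j},\qquad h(z)=\int_0^z w'(\xi)^2\,d\xi.$$
Then the map
$$\chi:\D\longrightarrow\R^3,\qquad \chi(z)=\bigl(\,\overline z-h(z),\ 2\re w(z)\,\bigr),$$
is a proper conformal minimal immersion.
\end{theorem}

The only point that needs an argument is properness. At each point near $\partial\D$, all the terms of the series $w$ are negligible except for two consecutive ones. After rescaling, these become $\zeta+\zeta^2$, and $h$ becomes a large multiple of $\frac12+\frac43\zeta+\zeta^2$. So the horizontal part of $\chi$ is large unless $\zeta$ is near a root of this quadratic. At both roots $\re(\zeta+\zeta^2)=-\frac5{18}\neq0$, and so near them the height of $\chi$ is large instead.

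The earlier proofs known to us obtain the surface as the limit of infinitely many deformations, each chosen in terms of the preceding one. Morales used Runge's theorem and the L\'opez-Ros transformation. Alarc\'on and L\'opez \cite{al} developed a Runge-Mergelyan theorem for minimal surfaces and extended the result to all open Riemann surfaces; see also \cite[Theorem 3.10.3]{afl}. A third route is the Riemann-Hilbert method of Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{af,adfl}. The recent constructions in \cite{families,cmm} are also recursive. These methods give much more general results than ours. For the disk, however, the formula above makes approximation theorems, deformation lemmas and recursion unnecessary. We use only the Weierstrass representation, geometric series and the roots of one quadratic polynomial.

Two of our ideas are borrowed. The closest earlier work is that of Brito \cite{brito}, who used Weierstrass data of the same form ($f$ constant and $g$ the derivative of a series with Hadamard gaps) to produce complete minimal disks in a slab. His series are bounded, and his surfaces are not proper. The device of bounding gap series from below, annulus by annulus, through their dominant terms is classical. It was used by Ramey and Ullrich \cite{ru} for Bloch functions, and by Abakumov and Doubtsov \cite{ad} for proper holomorphic maps. What we add is the observation that, for one suitable series $w$, the function $\re w$ is large in absolute value at those points near $\partial\D$ where the dominant terms of $\int (w')^2$ cancel.

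\section{Background and Notation}

Here we recall the one fact about minimal surfaces that we need, and we introduce our constants.

Let $\phi=(\phi_1,\phi_2,\phi_3):\D\to\C^3\setminus\{0\}$ be holomorphic, with $\phi_1^2+\phi_2^2+\phi_3^2=0$. Then
\begin{equation}\label{weier}
X(z)=\re\int_0^z\phi(\xi)\,d\xi
\end{equation}
is a conformal minimal immersion of $\D$ in $\R^3$. This is the Weierstrass representation \cite{osserman}. Indeed, $X$ is harmonic and $X_x-iX_y=\phi$ for $z=x+iy$, so the hypotheses say that $X_x$ and $X_y$ are orthogonal and have the same nonzero length.

Throughout the paper,
$$\epsilon=10^{-4},\qquad K=\epsilon^{-3}=10^{12},\qquad p(\zeta)=\tfrac12+\tfrac43\zeta+\zeta^2.$$
Thus $w(z)=\sum_{j\geq0} K^jz^{2^j}$. Since $K^{j/2^j}\to1$, the series has radius of convergence $1$, and $w$ and $h$ are holomorphic on $\D$.

The radii $r_n=\epsilon^{2/2^n}$ increase to $1$. For $n\geq1$ they bound the annuli
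$$A_n=\{z\in\C\::\: r_{n-1}<|z|\leq r_n\}=\{z\in\C\::\:\epsilon^4<|z|^{2^n}\leq\epsilon^2\}.$$

\section{Proof of the Theorem}

The theorem will follow from two estimates.

\begin{lemma}\label{lemma}
Let $n\geq14$, let $z\in A_n$, and put $\zeta=Kz^{2^n}$, so that $|\zeta|>\epsilon$. Then:
\begin{enumerate}[(a)]
\item $\displaystyle\left|\frac{w(z)}{K^{n-1}\zeta}-(1+\zeta)\right|\leq 2\epsilon\,(1+|\zeta|)$;
\item $\displaystyle\left|\frac{z\,h(z)}{2^n(K^{n-1}\zeta)^2}-p(\zeta)\right|\leq 11\epsilon\,(1+|\zeta|)^2$.
\end{enumerate}
\end{lemma}

In other words, on $A_n$ we may compute both $w$ and $h$ as if the series had only its terms of index $n$ and $n+1$. We postpone the verification to Section \ref{sec:lemma}.

\paragraph{$\chi$ is a conformal minimal immersion.} Take the Weierstrass data $f=2$ and $g=w'$, that is,
$$\phi=\bigl(1-(w')^2,\ i(1+(w')^2),\ 2w'\bigr).$$
The squares of the components add up to zero, and $\phi$ never vanishes because $\phi_1-i\phi_2=2$. The immersion (\ref{weier}) is
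$$X=\bigl(\re(z-h),\ -\im(z+h),\ 2\re w\bigr),$$
which is $\chi$.

\paragraph{$\chi$ is proper.} We claim that
\begin{equation}\label{growth}
\|\chi(z)\|\geq K^{n-2},\qquad\forall z\in A_n,\quad\forall n\geq14.
\end{equation}
Fix such $n$ and $z$, let $\zeta$ be as in the lemma, and put $d=|\zeta+\frac12|$. There are two cases.

\begin{itemize}
\item If $d\leq\frac25$, we use the height. We have $|\zeta|<1$, so multiplying {\em (a)} by $|\zeta|$ gives $|K^{1-n}w(z)-(\zeta+\zeta^2)|\leq4\epsilon$. Since $\zeta+\zeta^2=(\zeta+\frac12)^2-\frac14$, it follows that
$$K^{1-n}\re w(z)\leq\tfrac4{25}-\tfrac14+4\epsilon<-\tfrac1{20}.$$
Hence $\|\chi(z)\|\geq2|\re w(z)|\geq K^{n-1}/10\geq K^{n-2}$.

\item If $d>\frac25$, we use the horizontal part. The roots of $p$ are $-\frac23\pm\frac i{\sqrt{18}}$, and both lie at distance $\frac1{\sqrt{12}}<\frac3{10}$ from $-\frac12$. The distance from $\zeta$ to each of them is therefore at least
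$$d-\tfrac3{10}\geq\tfrac1{20}\left(d+\tfrac32\right)\geq\tfrac1{20}(1+|\zeta|).$$
As $p$ is monic, $|p(\zeta)|\geq\frac1{400}(1+|\zeta|)^2=25\epsilon\,(1+|\zeta|)^2$. Now {\em (b)} and $|\zeta|>\epsilon$ yield
$$|h(z)|\geq|z\,h(z)|\geq(25-11)\,\epsilon\cdot2^nK^{2n-2}|\zeta|^2\geq\epsilon^3K^{2n-2}=K^{2n-3}.$$
Hence $\|\chi(z)\|\geq|h(z)|-|z|\geq K^{2n-3}-1\geq K^{n-2}$.
\end{itemize}

This establishes (\ref{growth}). Given a compact set $B\subset\R^3$, choose $N\geq14$ with $\|x\|<K^{N-2}$ for all $x\in B$. The annuli $A_n$, $n\geq N$, cover $\{r_{N-1}<|z|<1\}$, and by (\ref{growth}) none of them meets $\chi^{-1}(B)$. So $\chi^{-1}(B)$ is a closed subset of the compact disk $\{|z|\leq r_{N-1}\}$, and is itself compact. The theorem is proved.

\section{Proof of the lemma}\label{sec:lemma}

We first compare every term of the series with the term of index $n$. Write
$$u_j=K^jz^{2^j},\qquad v_j=u_j/u_n,\qquad j\geq0.$$
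Then $u_n=K^{n-1}\zeta$, $v_n=1$ and $v_{n+1}=\zeta$. The ratio $|v_{j+1}/v_j|$ equals $K|z|^{2^j}$. Because $z\in A_n$, this ratio is greater than $K\epsilon^2=1/\epsilon$ for $j\leq n-1$, and at most $K\epsilon^4=\epsilon$ for $j\geq n+1$. Consequently,
\begin{equation}\label{decay}
|v_{n-m}|\leq\epsilon^m\quad(1\leq m\leq n),\qquad\quad |v_{n+1+m}|\leq\epsilon^m|\zeta|\quad(m\geq1).
\end{equation}

\paragraph{Property {\em (a)}:} Since $w(z)/u_n=\sum_j v_j$, the bounds (\ref{decay}) give
$$\left|\frac{w(z)}{u_n}-(1+\zeta)\right|\leq(1+|\zeta|)\sum_{m\geq1}\epsilon^m\leq2\epsilon\,(1+|\zeta|).$$

\paragraph{Property {\em (b)}:} The series $w'(\xi)=\sum_j2^jK^j\xi^{2^j-1}$ converges absolutely and locally uniformly on $\D$, so we may square it and integrate term by term. The result is
\begin{equation}\label{double}
\frac{z\,h(z)}{2^nu_n^2}=\sum_{j,k\geq0}c_{j,k}\,v_jv_k,\qquad c_{j,k}=\frac{2^{j+k-n}}{2^j+2^k-1}.
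\end{equation}

Put $\delta=2^{-n}$, and note that $\delta<\epsilon$ because $n\geq14$. The four terms of (\ref{double}) with $j,k\in\{n,n+1\}$ add up to
$$\frac1{2-\delta}+\frac4{3-\delta}\,\zeta+\frac4{4-\delta}\,\zeta^2.$$
Each coefficient here is within $\delta$ of the corresponding coefficient of $p$. So this expression differs from $p(\zeta)$ by at most $\epsilon\,(1+|\zeta|)^2$.

To bound the other terms of (\ref{double}), set
$$t_j=2^{(j-n)/2}|v_j|,\qquad T=t_n+t_{n+1}=1+\sqrt2\,|\zeta|.$$
From $2^j+2^k-1\geq2^{\max\{j,k\}}\geq2^{(j+k)/2}$ we get $|c_{j,k}v_jv_k|\leq t_jt_k$. By (\ref{decay}), we have $t_{n-m}\leq(\sqrt2\,\epsilon)^mt_n$ and $t_{n+1+m}\leq(\sqrt2\,\epsilon)^mt_{n+1}$, and therefore
$$\sum_{j\geq0}t_j\leq\frac T{1-\sqrt2\,\epsilon}\leq(1+2\epsilon)\,T.$$
Thus the absolute values of the other terms add up to at most
$$\Bigl(\sum_{j\geq0}t_j\Bigr)^2-T^2\leq(4\epsilon+4\epsilon^2)\,T^2\leq5\epsilon\,T^2\leq10\epsilon\,(1+|\zeta|)^2.$$
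The sum of the two errors is at most $11\epsilon\,(1+|\zeta|)^2$. This gives {\em (b)}, and the lemma follows.

\end{document}
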